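\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}
\begin{center}
{\large Log-Aesthetic Curves: Global Minimality\\ and Curvature Continuous Interpolation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Log-aesthetic curves and their generalization are known to be critical points of a fairing energy in similarity geometry. We determine all local and global minimizers of this energy, both smooth and discrete. Each log-aesthetic arc of slope $\alpha\ne1$ without inflection is a unique global minimizer, and so is each $S$-shaped discrete one under an obstacle condition. We then pass from single arcs to curvature continuous splines through any number of points. For $0\le\alpha\le1$ such a spline exists for every locally convex polygon, and it is unique if any two consecutive exterior angles add up to at most $\pi$. For $\alpha<0$, where inflections occur, we prove existence under a bound on the exterior angles which is sharp for each size of the chord angles. We also prove uniqueness among clamped splines with acute chord angles. In particular, clothoid splines exist for exterior angles up to about $119.5^\circ$.
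\end{abstract}

\section{Introduction}
This paper concerns the {\em log-aesthetic curves} (LAC) and the {\em quasi aesthetic curves} (qAC) of computer aided geometric design. Inoguchi, Jikumaru, Kajiwara, Miura and Schief \cite{IJKMS}, following \cite{IKMSSS}, showed that these curves are critical points of a fairing energy. They constructed discrete analogues (dLAC and dqAC) with the same property and gave algorithms which join two points by a dLAC. Their analysis stops at the first variation. The energy of a dLAC with an inflection is left as an open problem \cite[Remark 7.3]{IJKMS}.

We first replace criticality by minimality. Theorems \ref{thm:smooth} and \ref{thm:discrete} count the critical points for every value of the parameter in the energy, and decide which of them are local or global minimizers. Theorem \ref{thm:S} gives a variational principle which holds across the inflection of a dLAC.

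Secondly, we ask when these minimizing arcs can be assembled into a curvature continuous (${\rm G}^2$) curve through given points. The answers, Theorems \ref{thm:convex} and \ref{thm:negative}, are our main results. The existence and uniqueness theorems for LAC that we know of treat two points. Ours treat open and closed polygons with any number of vertices, need no assumption on the edge lengths, and cover all slopes $\alpha\le1$. Clothoid and logarithmic spiral splines are special cases.

Finally, for the unique splines without inflection, we show that splines made of dLAC converge to them with second order (Proposition \ref{prop:conv}).

\section{Log-aesthetic curves and similarity geometry}
We identify the plane with $\mathbb C$. Let $s$ be the arc length of a curve, $\theta$ its angle function and $\kappa=d\theta/ds$ its curvature. If $\kappa>0$, we use $\theta$ as the parameter and put $q=1/\kappa$. The {\em similarity curvature} is $u=-q'/q$. With $a=\alpha-1$, the curve is a qAC of slope $\alpha$ if $u'=au^2+c$ for a constant $c$, and a LAC if $c=0$; see \cite{IJKMS,Miura}. The subscripts $-$ and $+$ indicate values at the initial and terminal points. Let $\Theta$ be the total turning angle and $t=(\theta-\theta_-)/\Theta$. Then a LAC is given by
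\begin{equation}\label{eq:M}
q=M(t):=\bigl((1-t)q_-^a+t\,q_+^a\bigr)^{1/a},\qquad 0\le t\le1,
\end{equation}
which is read as $q_-^{1-t}q_+^t$ for $a=0$. Circular arcs are included.

For $\alpha<0$ a LAC continues through its inflection point \cite{Miura2013}:
\begin{equation}\label{eq:J}
\kappa=J(\sigma):=\sgn(\sigma)|\sigma|^p,\qquad p=-1/\alpha,\qquad \sigma\ \text{affine in }s.
\end{equation}
The clothoid is the case $p=1$. In Sections \ref{sec:G1} and \ref{sec:spline}, a LAC of negative slope means any arc of this form, including a straight segment. All other smooth arcs have $\kappa>0$.

A dqAC is a polygon with constant turning angle whose edge lengths $q_0,\dots,q_N$ satisfy $q_{n-1}^a+q_{n+1}^a=Cq_n^a$. It is a dLAC if $C=2$, that is, if $q_n=M(n/N)$ with $q_-=q_0$ and $q_+=q_N$. We take the last formula as the definition when $a=0$.

Interpolation of two points with tangents by a LAC goes back to Yoshida and Saito \cite{YS}. Unique solvability was proved by Meek et al.\ \cite{MSWY} for spirals with a point of zero curvature, under restrictions on the angles, and by Bertolazzi and Frego \cite{BF} for clothoids. Curvature continuity has been obtained numerically, by using three arcs between two points \cite{Miura2013} or by changing the slope from arc to arc \cite{NYH}. Splines with one arc between consecutive points are studied in \cite{Stoer,LS}, where they are computed by iteration. We know of no earlier existence or uniqueness theorem for them under explicit conditions on the polygon.

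The closest such theorems concern other curves. Schaback \cite{Schaback} proved existence and uniqueness of piecewise quadratic ${\rm G}^2$ interpolants of convex data. Borb\'ely and Johnson \cite{BJ} obtained ${\rm G}^2$ elastic splines for exterior angles below a sharp bound of about $37^\circ$. From them we take the idea of confining the chord angles and reading off the bound from an arc with one end of zero curvature.

\section{Minimizers of the fairing energy}
In this section and the next, $a\neq0$. The fairing energy of \cite{IJKMS,IKMSSS} is
\[
\mathcal F^{\lambda,a}=\frac12\int_0^\Theta\Bigl\{a^2u^2+\lambda\Bigl(\frac{q_-q_+}{q^2}\Bigr)^a\Bigr\}\,d\theta .
\]
As in those papers, we fix $\Theta$ and $q_+/q_-$ and identify similar curves. Put
\begin{equation}\label{eq:w}
w=e^v=\bigl(q/\sqrt{q_-q_+}\,\bigr)^a,\qquad r=a\log(q_+/q_-).
\end{equation}
The admissible curves correspond to the functions $v\in H^1(0,\Theta)$ with $v_\pm=\pm r/2$, and
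\[
\mathcal F^{\lambda,a}=\frac12\int_0^\Theta(v'^2+\lambda e^{-2v})\,d\theta .
\]
The Euler--Lagrange equation is the classical Liouville--Bratu equation $v''+\lambda e^{-2v}=0$. Equivalently,
\begin{equation}\label{eq:EL}
\lambda=w'^2-ww''=au'w^2 .
\end{equation}
Differentiation shows that $w''=(x/\Theta)^2w$ for a real or purely imaginary constant $x$. Since $w>0$ on $[0,\Theta]$, we have $x^2>-\pi^2$. The critical points are therefore exactly the qAC
\begin{equation}\label{eq:family}
w=\frac{e^{-r/2}\sinh(x(1-t))+e^{r/2}\sinh(xt)}{\sinh x},\qquad t=\frac\theta\Theta,
\end{equation}
for which, by \eqref{eq:EL},
\begin{equation}\label{eq:lambda}
\lambda=\lambda(x):=\frac{2x^2(\cosh r-\cosh x)}{\Theta^2\sinh^2x}.
\end{equation}
The LAC is the case $x=0$.

Let $\lambda\ge0$. The function $\lambda(x)$ tends to $+\infty$ as $x^2\downarrow-\pi^2$ and vanishes at $x^2=r^2$, so a critical point $v$ exists. For every $h\in H^1_0$, integration by parts gives
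\begin{equation}\label{eq:gap}
\mathcal F^{\lambda,a}(v+h)-\mathcal F^{\lambda,a}(v)
=\frac12\int_0^\Theta\bigl\{h'^2+\lambda e^{-2v}(e^{-2h}-1+2h)\bigr\}d\theta\ge\frac12\int_0^\Theta h'^2d\theta .
\end{equation}
Thus $v$ is the only critical point and the global minimizer.

Let $\lambda<0$. The energy tends to $-\infty$ along $v=r(t-\frac12)-k\sin\pi t$ as $k\to\infty$. By \eqref{eq:lambda}, critical points have $x>|r|$. On that interval $\Lambda(x)=-\lambda(x)$ is positive, tends to $0$ at both ends, and satisfies
\begin{equation}\label{eq:concave}
(\log\Lambda)''=\frac{1-\cosh x\cosh r}{(\cosh x-\cosh r)^2}+2\Bigl(\frac1{\sinh^2x}-\frac1{x^2}\Bigr)<0 .
\end{equation}
Hence $\Lambda$ increases to a maximum $\lambda_*=\Lambda(x_*)$ and then decreases.

The second variation is the quadratic form of $\mathcal L=-d^2/d\theta^2+2\lambda e^{-2v}$ with Dirichlet conditions. The quotient $\sinh(xt)/\sinh x$ has negative $x$-derivative for $0<t<1$. So $h=-\partial v/\partial x$ is positive in the interior and zero at the ends. Differentiating the Euler--Lagrange equation in $x$ gives $\mathcal Lh=\Lambda'(x)e^{-2v}$. Pairing this with the positive first eigenfunction $h_1$ shows that the lowest eigenvalue of $\mathcal L$ has the sign of $\Lambda'(x)$. At $x=x_*$ this eigenvalue is zero, while the third variation $-4\lambda\int e^{-2v}h_1^3\,d\theta$ is not. We have proved the following refinement of \cite[Theorem 4.1]{IJKMS}.

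\begin{thm}\label{thm:smooth}
\begin{enumerate}
\item For $\lambda\ge0$, the energy $\mathcal F^{\lambda,a}$ has exactly one critical point, which is its global minimizer.
\item For $\lambda<0$, the energy is unbounded below. It has two critical points if $-\lambda_*<\lambda<0$, one if $\lambda=-\lambda_*$, and none if $\lambda<-\lambda_*$. Those with $x<x_*$ are strict local minimizers, and the others are not local minimizers.
\end{enumerate}
Consequently a qAC is a global minimizer, for the value of $\lambda$ given by \eqref{eq:EL}, if and only if $au'\ge0$. This holds for every LAC of slope $\alpha\ne1$.
\end{thm}

\section{Minimizers of the discrete fairing energy}
Let $N\ge3$, fix $q_N/q_0$, and define $w_n=e^{v_n}$ and $r$ by \eqref{eq:w}. The discrete fairing energy of \cite{IJKMS} becomes
\[
\varPhi^{\lambda,a}=\sum_{n=0}^{N-1}\frac{w_n^2+w_{n+1}^2+\lambda}{w_nw_{n+1}}
=\sum_{n=0}^{N-1}\bigl\{2\cosh(v_{n+1}-v_n)+\lambda e^{-v_n-v_{n+1}}\bigr\}.
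\]
It does not involve the turning angles, which we regard as fixed. For $0<n<N$,
\[
\frac{\partial\varPhi^{\lambda,a}}{\partial v_n}=\frac{w_{n-1}+w_{n+1}}{w_{n-1}w_nw_{n+1}}\,\bigl(w_n^2-w_{n-1}w_{n+1}-\lambda\bigr).
\]
Subtracting consecutive equations shows that a critical point satisfies $w_{n-1}+w_{n+1}=Cw_n$ for a constant $C$. Multiplying by $\sin(\pi n/N)$ and summing gives $C>2\cos(\pi/N)$. So $C=2\cosh(x/N)$ with $x^2>-\pi^2$. The critical points are thus given by \eqref{eq:family} with $t=n/N$, and
\begin{equation}\label{eq:dlambda}
\lambda=\frac{2\sinh^2(x/N)\,(\cosh r-\cosh x)}{\sinh^2x}.
\end{equation}

For $\lambda\ge0$, a critical point exists as before. It is unique and minimizing, because the energy is strictly convex in $v$.

For $\lambda<0$, the energy tends to $-\infty$ when all interior $v_n$ equal $-k$ and $k\to\infty$. The negative of \eqref{eq:dlambda}, again denoted by $\Lambda$, tends to $0$ at both ends of $(|r|,\infty)$, since $N\ge3$. Inequality \eqref{eq:concave} holds with $x^2$ replaced by $N^2\sinh^2(x/N)$, which is also smaller than $\sinh^2x$. This defines $x_*$ and $\lambda_*$.

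The Hessian $\mathcal H$ is tridiagonal with negative entries next to the diagonal, so its lowest eigenvalue has a positive eigenvector. The positive vector $h=-\partial v/\partial x$ satisfies
\[
(\mathcal Hh)_n=\Lambda'(x)\,w_n^{-1}(w_{n-1}^{-1}+w_{n+1}^{-1}).
\]
Hence that eigenvalue has the sign of $\Lambda'(x)$. If the isolated critical point at $x_*$ were a local minimizer, it would be a strict one. It would then persist for $\lambda$ slightly below $-\lambda_*$, where there is no critical point. This gives the following refinement of \cite[Theorem 6.1]{IJKMS}.

\begin{thm}\label{thm:discrete}
Statements 1 and 2 of Theorem \ref{thm:smooth} hold for $\varPhi^{\lambda,a}$, with $x_*$ and $\lambda_*$ determined by \eqref{eq:dlambda}. In particular, every dLAC of slope $\alpha\ne1$ is the unique global minimizer for $\lambda=(w_1-w_0)^2$.
\end{thm}

The $S$-shaped dLAC of \cite[Section 7.2]{IJKMS} has edge lengths $z(|k-n|+\delta)^{1/a}$, where $0\le k\le N$, $0<n<N$ and $\delta>0$. In our variables it is
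\begin{equation}\label{eq:Sshape}
w_k^*=\sqrt\lambda\,(|k-n|+\delta),\qquad \lambda=\frac1{(n+\delta)(N-n+\delta)} .
\end{equation}
It violates the Euler--Lagrange equation at the inflection edge $k=n$. To explain this, we complete squares in the manner of Bogomolny \cite{Bog}:
\[
\varPhi^{\lambda,a}=2N+2\sqrt\lambda\sum_{k=0}^{N-1}\Bigl|\frac1{w_{k+1}}-\frac1{w_k}\Bigr|
+\sum_{k=0}^{N-1}\frac{(|w_{k+1}-w_k|-\sqrt\lambda)^2}{w_kw_{k+1}} .
\]
If $\min_kw_k\le w_n^*$, the first sum is at least $2/w_n^*-1/w_0^*-1/w_N^*$. Equality means that $w$ descends monotonically to the value $w_n^*$ and then ascends. The second sum vanishes only if every step has size $\sqrt\lambda$. Together these conditions force $w=w^*$.

\begin{thm}\label{thm:S}
The $S$-shaped dLAC \eqref{eq:Sshape} is the unique global minimizer of $\varPhi^{\lambda,a}$ among all edge lengths with the same ratio $q_N/q_0$ and with $\min_kw_k\le w_n^*$.
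\end{thm}

For $\alpha<1$ the constraint says that some edge is at least as long as the inflection edge, when $q_0q_N$ is normalized. Which edge this is need not be prescribed. The failure of the Euler--Lagrange equation at $k=n$, noted in \cite[Remark 7.3]{IJKMS}, is the reaction of this obstacle.

\section{Generation of LAC and dLAC from ${\rm G}^1$ data}\label{sec:G1}
Consider an arc $\gamma$ of length $L$ from $0$ to $\ell>0$. Its {\em chord angles} are $\varphi=-\theta_-$ and $\psi=\theta_+$, so that $\Theta=\varphi+\psi$. We call the arc {\em short} if $|\theta|<\pi$ throughout. Reflection in the chord changes the signs of $\varphi,\psi,\kappa_\pm$. Reflection in its perpendicular bisector, with the orientation reversed, exchanges $(\varphi,\kappa_-)$ and $(\psi,\kappa_+)$. The second symmetry reduces decreasing curvature to increasing curvature, that is, to convex $\theta(s)$.

Part (iii) of the next lemma consists of the classical theorems of Vogt and Tait--Kneser on spirals \cite{Kur}.

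\begin{lemma}\label{lem:spiral}
Let $\theta\in C^1[0,L]$ be strictly convex, or affine and nonconstant, with $|\theta|<\pi$ and $\int\sin\theta\,ds=0$. Then:
\begin{enumerate}
\item[(i)] $\ell=\int\cos\theta\,ds>0$.
\item[(ii)] $|\theta|\le\max(|\varphi|,|\psi|)$ and $\int\theta\,ds\ge0$.
\item[(iii)] If $\theta$ is strictly convex, then $\varphi<\psi$, $\kappa_-\ell<2\sin\varphi$ and $\kappa_+\ell>2\sin\psi$.
\item[(iv)] If $|\theta|<\pi/2$, then $R:=\int(\cos\theta-\theta\sin\theta)\,ds>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $b=-\min\theta\in(0,\pi)$. The length of $\{\theta\le y\}$ is concave in $y$, so the distribution of $\theta$ has a nonincreasing density. Hence there is a positive measure $\nu$ on $(-b,\max\theta]$ such that
\[
\int_0^LG'(\theta)\,ds=\int\bigl(G(y)-G(-b)\bigr)\,d\nu(y)
\]
for all smooth $G$. It is concentrated at one point only if $\theta$ is affine.

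(i) We have $\ell\sin b=\int\sin(\theta+b)\,ds=\int(1-\cos(y+b))\,d\nu>0$.

(ii) We have $\int(\cos b-\cos y)\,d\nu=0$. This forces $\max\theta\ge b$, with equality only for affine $\theta$. The first claim follows, since $\max\theta$ is attained at an end. As $-\cos y$ is a concave function of $y^2$ for $|y|<\pi$, we have $\cos b-\cos y\le\frac{\sin b}{2b}(y^2-b^2)$. Therefore $2\int\theta\,ds=\int(y^2-b^2)\,d\nu\ge0$.

(iii) First, $\psi-\varphi=\theta_-+\theta_+\ge\max\theta-b>0$. Next, for a fixed point $P$, the function $\frac12\kappa|\gamma-P|^2+\langle\gamma-P,ie^{i\theta}\rangle$ has differential $\frac12|\gamma-P|^2d\kappa$, so it increases. Take $P=\ell$ and $P=0$.

(iv) Let $G(y)=(y+b-\cot b)\cos y$. Then $G(-b)<0$ and $G'(-b)=0$. On the subinterval of $(-\pi/2,\pi/2)$ where $G<0$, the function $\log(-G)$ is strictly concave. Hence $G(y)>G(-b)$ for $-b<y<\pi/2$, and $R=\int G'(\theta)\,ds>0$.
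\end{proof}

We need the two-point problem on the full range of chord angles. Part 2 below overlaps with \cite{MSWY,BF}. Part 1 confirms an observation of \cite{YS}, and part 3 shows that the equations of \cite[Section 7.1]{IJKMS} have exactly one positive solution.

\begin{prop}\label{prop:G1}
Let $\ell>0$.
\begin{enumerate}
\item If $0\le\alpha\le1$ and $\varphi,\psi\in(0,\pi)$, there is exactly one short LAC with these data. It depends smoothly on $(\varphi,\psi)$.
\item If $\alpha<0$ and $\varphi,\psi\in(-\pi,\pi)$, there is exactly one short LAC with these data. The values $\sigma_\pm$ are continuous in $(\varphi,\psi)$, and of class $C^1$ away from $(0,0)$.
\item If $\alpha\le1$, $\varphi,\psi>0$ and $\varphi+\psi<\pi$, there is exactly one dLAC from $0$ to $\ell$ whose edges have the directions $-\varphi+n\Theta/N$, $0\le n\le N$.
\end{enumerate}
\end{prop}
\begin{proof}
{\em Parts 1 and 3.} Put $q_-=1$, $q_+=\beta$ and $\theta=-\varphi+t\Theta$. Let $\mu$ be Lebesgue measure on $[0,1]$ in part 1, and counting measure on $\{n/N\}$ in part 3. We have to solve $I(\beta):=\int M\sin\theta\,d\mu=0$. The chord is then positive, by Lemma \ref{lem:spiral}(i) or because $\Theta<\pi$, and scaling makes it equal to $\ell$. The function
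\begin{equation}\label{eq:g}
g(t)=\frac{\partial\log M}{\partial\log\beta}=\frac{t\beta^a}{1-t+t\beta^a}
\end{equation}
increases strictly from $0$ to $1$. At a zero of $I$,
\begin{equation}\label{eq:simple}
\beta I'(\beta)=\int\bigl(g(t)-g(\varphi/\Theta)\bigr)M\sin\theta\,d\mu>0 .
\end{equation}
So, for any slope, $I$ has at most one zero, and that zero is simple.

If $a<0$, then $M\uparrow(1-t)^{1/a}$ as $\beta\to\infty$. Under our assumptions this limit has infinite $\mu$-integral. Hence $M\,d\mu$, normalized to mass one, concentrates at $t=1$. The same is true for $a=0$. Thus $I>0$ for large $\beta$, and by symmetry $I<0$ for small $\beta$.

{\em Part 2.} Normalize $L=1$. The short arcs other than the straight segment form an open subset $U$ of the $(\sigma_-,\sigma_+)$-plane. By Lemma \ref{lem:spiral}(ii), the chord angles map $U$ into the punctured square $(-\pi,\pi)^2\setminus\{0\}$. We show that this map is a local diffeomorphism. If $\kappa$ has no zero, this follows from \eqref{eq:simple}.

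Otherwise we may assume $\kappa_-\le0\le\kappa_+$. Rescale the arc so that $\ell=1$, and regard it as the piece $[s_-,s_+]$ of the curve $\kappa=J(ms)$, $m>0$. Each nearby arc is similar to exactly one piece of the same curve, so $s_\pm$ are local coordinates. Varying them by $\xi_\pm$ changes the chord vector by $\xi_+e^{i\psi}-\xi_-e^{-i\varphi}$. Hence
\begin{equation}\label{eq:slide}
\begin{aligned}
\delta\ell&=-\xi_-\cos\varphi+\xi_+\cos\psi,\\
\delta\varphi&=\xi_-(\sin\varphi-\kappa_-)+\xi_+\sin\psi,\\
\delta\psi&=-\xi_-\sin\varphi+\xi_+(\kappa_+-\sin\psi).
\end{aligned}
\end{equation}
By Lemma \ref{lem:spiral}(iii),
\begin{equation}\label{eq:jac}
\frac{\partial(\varphi,\psi)}{\partial(s_-,s_+)}=\tfrac12\kappa_+(2\sin\varphi-\kappa_-)-\tfrac12\kappa_-(\kappa_+-2\sin\psi)>0 .
\end{equation}

The map is also proper. Indeed, if $(\varphi,\psi)$ stays in a compact set, Lemma \ref{lem:spiral}(ii) keeps $|\theta|$ away from $\pi$ and bounds $\int|\kappa|\,ds$, hence $\sigma_\pm$. Limit arcs are short by Lemma \ref{lem:spiral}(i). So the map is a covering of the connected punctured square. By Lemma \ref{lem:spiral}(iii), the fibre over a point with $\varphi=\psi$ consists of the circular arc alone. The covering is therefore a diffeomorphism. Uniqueness and continuity at $(0,0)$ follow from Lemma \ref{lem:spiral}(ii).
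\end{proof}

In parts 1 and 2 we may therefore write
\[
\kappa_-\ell=K(\varphi,\psi),\qquad \kappa_+\ell=K(\psi,\varphi)
\]
with a continuous function $K$. By Lemma \ref{lem:spiral}(iii),
\begin{equation}\label{eq:vogt}
\sgn\bigl(K(\varphi,\psi)-2\sin\varphi\bigr)=\sgn(\varphi-\psi).
\end{equation}

\section{Generation of log-aesthetic splines}\label{sec:spline}
Let $P_0,\dots,P_n$ be a polygon with edge lengths $\ell_j=|P_{j+1}-P_j|>0$ and exterior angles $\tau_j\in(-\pi,\pi)$. A {\em spline} of slope $\alpha$ consists of short LAC from $P_j$ to $P_{j+1}$, with chord angles $(\varphi_j,\psi_j)$, such that at every junction
\begin{equation}\label{eq:spline}
\psi_{j-1}+\varphi_j=\tau_j,\qquad
f_j:=\frac{K(\varphi_j,\psi_j)}{\ell_j}-\frac{K(\psi_{j-1},\varphi_{j-1})}{\ell_{j-1}}=0 .
\end{equation}
These equations express continuity of the tangent and of the curvature. In the {\em closed} problem, $n\ge3$, $P_n=P_0$, and indices are taken modulo $n$. In the {\em clamped} problem, $n\ge2$ and the end angles $\varphi_0$, $\psi_{n-1}$ are prescribed. The unknowns are the angles $\varphi_j$ at the junctions.

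We use the Poincar\'e--Miranda theorem \cite{Kulpa}: a continuous map $(f_j)$ on a box has a zero if each $f_j$ is $\le0$ on the face where the $j$-th variable is smallest and $\ge0$ on the opposite face.

\subsection{Splines without inflection}
Here $0\le\alpha\le1$. We measure curvature by $\sigma=-q^\alpha/\alpha$, or by $\sigma=-\log q$ if $\alpha=0$. Uniqueness rests on the following positivity property.

\begin{lemma}\label{lem:Q}
Let a LAC with $\Theta<\pi$ vary through LAC of the same slope with fixed endpoints. If $(\delta\varphi,\delta\psi)\ne0$, then
\[
Q:=\delta\sigma_-\,\delta\varphi+\delta\sigma_+\,\delta\psi>0 .
\]
\end{lemma}
\begin{proof}
Primes denote $d/d\theta$. Put $W=q^{1-a}$. By \eqref{eq:M}, $q'=kW$ for a constant $k$, and the variation of $q$ at fixed $\theta$ is $WY$ with $Y$ affine in $\theta$. We shall use
\[
u=-kW/q,\qquad u'=au^2,\qquad W'=(a-1)uW,\qquad (u/W)'=u^2/W .
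\]
Since the endpoints are fixed,
\[
\int WYe^{i\theta}d\theta+q_+e^{i\theta_+}\delta\theta_+-q_-e^{i\theta_-}\delta\theta_-=0 .
\]
Let $\eta$ solve $\eta''+\eta=-WY$ with $\eta_-=0$ and $\eta'_-=q_-\delta\theta_-$. As $((\eta'-i\eta)e^{i\theta})'=(\eta''+\eta)e^{i\theta}$, the last equation says that $\eta_+=0$ and $\eta'_+=q_+\delta\theta_+$.

Put $z=Y+k\eta'/q$. At both ends $\delta\sigma=-q^a(WY+q'\delta\theta)=-qz$, so $Q=-[z\eta']_{\theta_-}^{\theta_+}$. Moreover
\[
Wz=-(\eta''+u\eta'+\eta),\qquad z'=Y'+uz+u\eta/W,
\]
and therefore $(z\eta')'=Y'\eta'+u\eta\eta'/W-Wz^2-z\eta$. The first term integrates to zero. Integration by parts gives
\[
-\int\frac{u\eta\eta'}W\,d\theta=\int\frac{u^2\eta^2}{2W}\,d\theta,\qquad
\int z\eta\,d\theta=\int\frac{\eta'^2-\eta^2-au\eta\eta'}W\,d\theta .
\]
Hence $Q=\int\{Wz^2+(\eta'^2-\eta^2+\frac\alpha2u^2\eta^2)/W\}\,d\theta$. With $\eta=\sqrt W\chi$ we have $\int\eta'^2/W\,d\theta=\int\{\chi'^2+\frac{1-a^2}4u^2\chi^2\}\,d\theta$, and so
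\begin{equation}\label{eq:Q}
Q=\int_{\theta_-}^{\theta_+}\Bigl\{Wz^2+\chi'^2-\chi^2+\frac{\alpha(4-\alpha)}4\,u^2\chi^2\Bigr\}\,d\theta .
\end{equation}
The function $\chi$ is not identically zero, and it vanishes at both ends of an interval shorter than $\pi$. Wirtinger's inequality gives $Q>0$.
\end{proof}

The bound $\pi$ is sharp, since $Q=2\cot\varphi$ for a circular arc with $\ell$ fixed and $\delta\varphi=\delta\psi=1$, up to the positive factor $q^\alpha$. In the next statement we put $\tau_0=\varphi_0$ and $\tau_n=\psi_{n-1}$ for the clamped problem.

\begin{thm}\label{thm:convex}
Let $0\le\alpha\le1$ and $0<\tau_j<\pi$ for all $j$. Then the closed or clamped problem has a solution. At most one solution has $\varphi_j+\psi_j<\pi$ for all $j$. In particular, if $\tau_j+\tau_{j+1}\le\pi$ for all $j$, there is exactly one spline.
\end{thm}
\begin{proof}
Choose $d>0$ with $2d\le\tau_j\le\pi-d$ for all $j$. By continuity and \eqref{eq:vogt}, there is $c>0$ such that $K(\varphi,\psi)\ge c$ whenever $d\le\varphi\le\pi-d$ and $0<\psi\le\pi-d$. For $0<\varepsilon<d$, consider the box $\varepsilon\le\varphi_j\le\tau_j-\varepsilon$. On the face $\varphi_j=\varepsilon$ we have $\psi_j\ge\varepsilon$ and $\psi_{j-1}\ge d$. By \eqref{eq:vogt},
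\[
f_j\le 2\sin\varepsilon/\ell_j-c/\ell_{j-1},
\]
which is negative for small $\varepsilon$. By symmetry $f_j>0$ on the opposite face. Hence a spline exists.

Let $\Delta$ denote the difference between two splines with $\varphi_j+\psi_j<\pi$. The triangle $\{\varphi,\psi>0,\ \varphi+\psi<\pi\}$ is convex. Integrating Lemma \ref{lem:Q} along a segment in it gives
\[
\Delta\sigma(P_j)\,\Delta\varphi_j+\Delta\sigma(P_{j+1})\,\Delta\psi_j\ge0,
\]
with equality only if the $j$-th pieces coincide. These expressions add up to zero, because $\Delta\psi_{j-1}+\Delta\varphi_j=0$ at junctions and prescribed angles do not vary. So the splines coincide. Finally, every spline has $\varphi_j+\psi_j<\tau_j+\tau_{j+1}$.
\end{proof}

To discretize a piece, take the dLAC with edge directions $-\varphi+k\Theta/N$ and edge lengths $2M(k/N)\tan(\Theta/2N)$, $0\le k\le N$. Cut its first and last edges at their midpoints. Then $M(k/N)$ is the discrete radius of curvature of \cite[Remark 5.1]{IJKMS}. A {\em discrete spline} consists of such pieces from $P_j$ to $P_{j+1}$, with common direction and common discrete radius at each junction.

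\begin{prop}\label{prop:conv}
Consider a spline of Theorem \ref{thm:convex} with $\varphi_j+\psi_j<\pi$ for all $j$. For all large $N$ there is a locally unique discrete spline with the same data, whose angles, radii and edge midpoints are within $O(N^{-2})$ of the corresponding smooth values.
\end{prop}
\begin{proof}
The smooth spline solves the $n$ complex equations $\Theta_j\int_0^1M_je^{i\theta}dt=\ell_j$. There are $2n$ real unknowns, namely the free angles and the radii at the points $P_j$. For a solution of the linearized system, the forms $Q$ of the pieces add up to zero. By Lemma \ref{lem:Q} the variations of the angles vanish. By \eqref{eq:simple} and the fixed chord lengths, so do those of the radii. Thus the Jacobian is invertible.

The discrete system replaces each integral by its trapezoidal sum and $\Theta_j$ by $2N\tan(\Theta_j/2N)$. Near the smooth solution this perturbation is $O(N^{-2})$ in $C^1$, and the inverse function theorem applies. The edge midpoints are the corresponding partial trapezoidal sums, so they obey the same estimate.
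\end{proof}

\subsection{Splines with inflections}
Now let $\alpha<0$, with $\sigma$ as in \eqref{eq:J}. We first find the zeros of $K$.

An arc with $\kappa_-=0<\kappa_+$ is similar to the piece $[0,s]$ of the curve $\kappa=s^p$. While $\Theta<2\pi$, the argument of Lemma \ref{lem:spiral}(i) shows that $\varphi$ varies continuously in $(0,\pi)$. The piece is short exactly when $\psi=\Theta-\varphi<\pi$. For such pieces, \eqref{eq:slide} and Lemma \ref{lem:spiral}(iii) give
\[
\frac{d\varphi}{ds}=\frac{\sin\psi}\ell>0,\qquad \frac{d(\psi-\varphi)}{ds}=\kappa_+-\frac{2\sin\psi}\ell>0 .
\]
So $\psi$ increases from $0$ and reaches $\pi$ before $\Theta=2\pi$. It cannot return, since $d\psi/ds=\kappa_+>0$ wherever $\psi=\pi$. Hence the short pieces satisfy $\varphi=\omega(\psi)$, $0<\psi<\pi$, where both $\omega(\psi)$ and
\[
T_\alpha(\psi):=\psi-\omega(\psi)
\]
are continuous, positive and increasing. Extend $\omega$ as an odd function. For fixed $\psi$, the only zero of $K(\cdot,\psi)$ is $\omega(\psi)$, and \eqref{eq:vogt} determines the sign for $|\varphi|>|\psi|$. Therefore
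\begin{equation}\label{eq:sign}
\sgn K(\varphi,\psi)=\sgn\bigl(\varphi-\omega(\psi)\bigr).
\end{equation}
Explicitly, $T_\alpha(A)=2A-H$, where $H$ is the root in $(A,2A)$ of
\begin{equation}\label{eq:H}
\int_0^1\sin\bigl(A-H(1-t^{p+1})\bigr)\,dt=0 .
\end{equation}

Identity \eqref{eq:Q} has an unfavourable sign for $\alpha<0$. We use a weaker form of monotonicity instead, adapting an argument of Gale and Nikaido \cite{GN} to a map with a singular point. Put
\[
\Sigma=(\Sigma_-,\Sigma_+)=\bigl(J^{-1}(K(\varphi,\psi)),\,J^{-1}(K(\psi,\varphi))\bigr).
\]

\begin{lemma}\label{lem:P}
For any two distinct points of $(-\pi/2,\pi/2)^2$, the differences satisfy $\Delta\Sigma_-\,\Delta\varphi>0$ or $\Delta\Sigma_+\,\Delta\psi>0$.
\end{lemma}
\begin{proof}
{\em Step 1.} We show that, away from the origin, the Jacobian matrix of $\Sigma$ has positive diagonal entries and positive determinant. By Lemma \ref{lem:spiral}(ii), $\cos\theta>0$ on the arc. Normalize $\ell=1$. By reflection in the chord, two cases suffice.

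Suppose $\kappa>0$. With $g$ as in \eqref{eq:g}, put
\[
h=\int g\sin\theta\,ds,\qquad c_1=\int g\cos\theta\,ds,\qquad c_2=\int t\cos\theta\,ds .
\]
Then $0<c_1,c_2<1$, and $h>0$ by \eqref{eq:simple}. We vary the identity $\Theta\int_0^1Me^{i(t\psi-(1-t)\varphi)}dt=1$ and take real and imaginary parts:
\begin{align*}
(1-c_1)\,\delta\log\kappa_-+c_1\,\delta\log\kappa_+&=(R/\Theta)(\delta\varphi+\delta\psi),\\
h\,(\delta\log\kappa_+-\delta\log\kappa_-)&=c_2\,\delta\psi-(1-c_2)\,\delta\varphi .
\end{align*}
The Jacobian matrix of $(\log\kappa_-,\log\kappa_+)$ thus has diagonal entries
\[
R/\Theta+c_1(1-c_2)/h,\qquad R/\Theta+c_2(1-c_1)/h
\]
and determinant $R/(\Theta h)$. All three are positive by Lemma \ref{lem:spiral}(iv). Passing from $\log\kappa_\pm$ to $\Sigma_\pm$ multiplies the rows by positive numbers.

Suppose $\kappa_-\le0\le\kappa_+$. In the coordinates of \eqref{eq:slide} we have $\Sigma_\pm=\ell^{1/p}\sigma_\pm$, so $\delta\Sigma_\pm=m\xi_\pm+\sigma_\pm\delta\ell/p$. Hence
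\begin{align*}
\frac{\partial(\Sigma_-,\Sigma_+)}{\partial(s_-,s_+)}&=m^2+\frac mp(\sigma_+\cos\psi-\sigma_-\cos\varphi)>0,\\
\frac{\partial(\varphi,\Sigma_+)}{\partial(s_-,s_+)}&=(\sin\varphi-\kappa_-)\Bigl(m+\frac{\sigma_+}p\cos\psi\Bigr)+\frac{\sigma_+}p\sin\psi\cos\varphi .
\end{align*}
Since $\kappa_-\le0$ and $\kappa_-<2\sin\varphi$, the number $\sin\varphi-\kappa_-$ exceeds both $0$ and $-\sin\varphi$. The second determinant is therefore greater than $(\sigma_+/p)\sin(\psi-\varphi)\ge0$. Dividing by \eqref{eq:jac} shows that the determinant of the Jacobian matrix and $\partial\Sigma_+/\partial\psi$ are positive. By symmetry, so is $\partial\Sigma_-/\partial\varphi$.

{\em Step 2.} By Step 1 and continuity, each component of $\Sigma$ increases strictly in its own variable. So the claim holds if $\Delta\varphi=0$ or $\Delta\psi=0$. It also holds if one of the points is the origin: if the other has, say, $|\varphi|\ge|\psi|$, then $\varphi K(\varphi,\psi)>0$ by \eqref{eq:sign}.

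Changing the sign of a variable together with that of its component preserves these facts and the conclusion of Step 1. A counterexample may thus be assumed to consist of points $X,Y\ne0$ with $X<Y$ and $\Sigma(Y)\le\Sigma(X)$, componentwise. A $2\times2$ matrix with positive diagonal entries and determinant maps some positive vector to a positive vector. Hence, starting at any point other than the origin, a small move can decrease both variables and both components of $\Sigma$. Moving $Y$ in this way, we may assume $\Sigma(Y)<\Sigma(X)$.

Let $Z$ minimize the sum of the coordinates on the compact set
\[
\{Z:\ X\le Z\le Y,\ \Sigma(Z)\le\Sigma(Y)\}.
\]
If $Z$ shared a coordinate with $X$, one component of $\Sigma(Z)$ would be at least that of $\Sigma(X)$. So $Z>X$. If $Z\ne0$, a small move as above contradicts minimality. If $Z=0$, then $X$ and the origin form a counterexample, which we have excluded.
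\end{proof}

\begin{thm}\label{thm:negative}
Let $\alpha<0$ and $0<A<\pi$.
\begin{enumerate}
\item Suppose that $|\tau_j|\le T_\alpha(A)$ at all junctions and that any prescribed end angles lie in $[-A,A]$. Then the closed or clamped problem has a solution with all chord angles in $[-A,A]$. For the clamped problem, $T_\alpha(A)$ cannot be replaced by a larger number.
\item A clamped problem has at most one solution with all chord angles in $(-\pi/2,\pi/2)$. It has exactly one if the end angles lie in this interval and $|\tau_j|<T_\alpha(\pi/2)$ at all junctions.
\item For clothoids, a closed problem has at most one solution with all chord angles in $[-\pi/3,\pi/3]$. It has exactly one if $|\tau_j|\le T_{-1}(\pi/3)$ for all $j$.
\end{enumerate}
\end{thm}
\begin{proof}
{\em Part 1.} Use the box $|\varphi_j|\le A$, $|\tau_j-\varphi_j|\le A$. On the face where $\varphi_j$ is largest,
\[
\varphi_j\ge A-|\tau_j|\ge\omega(A),\qquad \psi_{j-1}\le|\tau_j|-A\le-\omega(A).
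\]
By \eqref{eq:sign}, $K(\varphi_j,\psi_j)\ge0\ge K(\psi_{j-1},\varphi_{j-1})$, so $f_j\ge0$. Likewise $f_j\le0$ on the opposite face, and a spline exists.

For sharpness take $n=2$, $\varphi_0=-A$ and $\tau_1>T_\alpha(A)$. A spline with chord angles in $[-A,A]$ has $\psi_0\ge\tau_1-A>\omega(\varphi_0)$. By \eqref{eq:sign} and compactness, $K(\psi_0,\varphi_0)$ then has a positive lower bound, while $K(\varphi_1,\psi_1)$ is bounded above. So $f_1=0$ is impossible when $\ell_0/\ell_1$ is small.

{\em Part 2.} For two splines put $e_j=\Delta\sigma(P_j)\,\Delta\theta(P_j)$, where $\Delta\theta(P_j)=\Delta\psi_{j-1}=-\Delta\varphi_j$. By Lemma \ref{lem:P}, if the $j$-th pieces differ, then $e_j<0$ or $e_{j+1}>0$. Let $j$ be the first index at which they differ. Then $\Delta\varphi_j=0$, so $e_j=0$ and $e_{j+1}>0$. Hence the next pieces differ too, and $e_{j+2}>0$. Continuing, we reach $e_n>0$, which contradicts $\Delta\psi_{n-1}=0$. Existence follows from part 1 with $A$ close to $\pi/2$.

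{\em Part 3.} Here $\sigma=\kappa$. As in the proof of Theorem \ref{thm:convex}, it suffices to show that $Q>0$ on $[-\pi/3,\pi/3]^2\setminus\{0\}$. Normalize $L=1$, so that $\kappa=\Theta+m(s-\frac12)$, and let primes denote $d/ds$.

The normal displacement $\eta$ of the variation vanishes at both ends. It changes $\theta$ by $\eta'$, $\kappa$ by $y=\eta''+\kappa^2\eta$, and $ds$ by $-\kappa\eta\,ds$. Since $\kappa'$ remains constant along the arc, $y'+m\kappa\eta$ is constant. Therefore
\[
Q=[y\eta']_0^1=\int_0^1\bigl(\eta''^2+\kappa^2\eta\eta''+\tfrac12m^2\eta^2\bigr)\,ds .
\]
The Green function of $d^2/ds^2$ gives $|\eta(s)|\le s(1-s)\|\eta''\|_2/\sqrt3$. Thus $Q\ge(1-B)\|\eta''\|_2^2$, where
\[
B^2=\frac13\int_0^1\kappa^4s^2(1-s)^2ds=\frac13\Bigl(\frac{\Theta^4}{30}+\frac{\Theta^2m^2}{140}+\frac{m^4}{10080}\Bigr).
\]
As $\int\theta\,ds=\frac12(\psi-\varphi)-\frac m{12}$, Lemma \ref{lem:spiral}(ii) gives $|m|\le6|\psi-\varphi|$. Hence
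\[
B^2\le\frac3{70}\bigl(\Theta^2+(\psi-\varphi)^2\bigr)^2\le\frac3{70}\Bigl(\frac{2\pi}3\Bigr)^4<1 .
\]
This proves uniqueness, and existence follows from part 1.
\end{proof}

For clothoids, the Taylor series of \eqref{eq:H} in $H$ gives $H\approx2.297$ for $A=\pi/2$, and $H\approx4.197$ in the limit $A\to\pi$. Thus $T_{-1}(\pi/2)\approx48.4^\circ$, and $T_{-1}(A)$ increases to approximately $119.5^\circ$. In particular, every polygon without acute interior angles is interpolated by a ${\rm G}^2$ clothoid spline, whatever its edge lengths.

\begin{rem}
The uniqueness statements hold within the stated ranges of chord angles, and we make no claim outside them. We have not settled uniqueness of closed splines for negative slopes other than $-1$. Nor have we treated splines of slope $\alpha>1$.
\end{rem}

\end{document}
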